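\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title{The Fundamental Gap of Convex Domains in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
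We prove that the first two Dirichlet eigenvalues of every convex domain of diameter $D$ in $\CP^2$ satisfy
\[
\lambda_2-\lambda_1\ge\max\left\{\frac{2\pi^2}{D^2}-4,\ \frac{23}{D^2}-6\right\}.
\]
In particular, the Yu--Zhong bound $\lambda_2-\lambda_1\ge\pi^2/D^2$ holds with no assumption on size, symmetry or boundary curvature, although the first eigenfunction need not be log-concave. The proof compares the two nodal domains of a second eigenfunction with a supersolution of a Bellman equation in two additional variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega$ be a bounded domain of diameter $D$ in a Riemannian manifold, and let $\lambda_1<\lambda_2$ be the first two eigenvalues of
\[
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
For convex domains in $\R^n$ and $\Sp^n$, the fundamental gap $\lambda_2-\lambda_1$ is bounded below in terms of $D$ alone. The classical proofs rest on the log-concavity of the first eigenfunction, which leads to the Yu--Zhong bound $\pi^2/D^2$.

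Lu conjectured that log-concavity also holds on convex domains in $\CP^n$; see \cite{DSW19}. Xia \cite{Xia} confirmed this in $\CP^2$ for $1$-convex domains, that is, when $\II_{\partial\Omega}\ge g$, and deduced that their gap exceeds $46/5$. Hsu \cite{HsuB} has since disproved the conjecture for every $n\ge2$, with examples of every diameter in $(0,\pi/2)$. This closes the classical route to the gap, but does not decide the spectral question behind the conjecture.

\begin{question}
Does every convex domain in $\CP^n$ satisfy $\lambda_2-\lambda_1\ge\pi^2/D^2$?
\end{question}

We show that the answer is yes in complex dimension two. Throughout, $\CP^2$ carries the Fubini--Study metric with sectional curvatures in $[1,4]$, so that $D\le\pi/2$.

\begin{definition}\label{def:convex}
A domain $\Omega\subset\CP^2$ is \emph{convex} if any two of its points are joined by a unique minimizing geodesic of $\CP^2$, and this geodesic lies in $\Omega$.
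\end{definition}

No boundary regularity is required. Every connected smooth domain with nonempty boundary and $\II_{\partial\Omega}\ge0$ is convex in this sense (Remark~\ref{rem:smooth}).

\begin{theorem}\label{thm:main}
Let $\Omega\subset\CP^2$ be a convex domain of diameter $D$. Then
\begin{equation}\label{eq:main}
\lambda_2-\lambda_1\ \ge\ \max\left\{\frac{2\pi^2}{D^2}-4,\quad \frac{23}{D^2}-6,\quad 2\sqrt{\lambda_1\cos D}-6\right\}.
\end{equation}
In particular,
\[
\lambda_2-\lambda_1\ge\frac{\pi^2}{D^2}.
\]
\end{theorem}

All three bounds come from one two-dimensional model, which applies to any pair of disjoint subsets. Let $\vartheta$ be the distance from the north pole of the unit sphere $\Sp^2$, and put
\[
k_D=\frac{\cos D}{1+\cos D}.
\]
Let $\sigma(D,\lambda)$ be the bottom of the Dirichlet spectrum of
\[
-4\Delta_{\Sp^2}+\lambda k_D(\sec\vartheta-1)\qquad\text{on the cap }\{\vartheta<D\}.
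\]

\begin{theorem}\label{thm:two}
Let $\Omega\subset\CP^2$ be a convex domain of diameter $D$, and let $A_-,A_+\subset\Omega$ be disjoint nonempty open sets. Then
\[
\frac{\lambda_1(A_-)+\lambda_1(A_+)}2-\lambda_1(\Omega)\ \ge\ \sigma\bigl(D,\lambda_1(\Omega)\bigr)-4(1-\cos D).
\]
\end{theorem}

We record two consequences. The first gives the optimal Euclidean constant in an explicit range. The second improves the gap bound of \cite{Xia} on the class considered there.

\begin{corollary}[Thin domains]\label{cor:thin}
If $\Omega\subset\CP^2$ is convex and $\lambda_1D^4\cos D\ge500$, then $\lambda_2-\lambda_1>3\pi^2/D^2$.
\end{corollary}

\begin{corollary}[$1$-convex domains]\label{cor:one}
If $\Omega\subset\CP^2$ is a connected smooth domain with nonempty boundary and $\II_{\partial\Omega}\ge g$, then $\lambda_2-\lambda_1>12.7$.
\end{corollary}

We know of no earlier explicit gap estimate that covers all convex domains in $\CP^2$. We do not obtain the constant $3\pi^2\approx29.6$ for all of them, and the proof does not cover $\CP^n$ for $n\ge3$. Remark~\ref{rem:limits} explains both limitations.

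\subsection{A brief history of the gap problem}
Brascamp--Lieb \cite{BL} proved log-concavity on convex Euclidean domains. Singer--Wong--Yau--Yau \cite{SWYY} used it to bound the gap by $\pi^2/(4D^2)$, and Yu--Zhong \cite{YZ} raised the bound to $\pi^2/D^2$. The optimal bound $3\pi^2/D^2$ is due to Andrews--Clutterbuck \cite{AC}. On the sphere, the constant $\pi^2$ is due to Lee--Wang \cite{LW}, and $3\pi^2$ was reached in \cite{SWW,HWZ,DSW21}. In negative curvature no bound in terms of the diameter holds \cite{BCNSWW,KN}.

Less is known in variable positive curvature. Khan--Nguyen--Tuerkoen--Wei \cite{KNTW} treated surfaces under a condition on derivatives of the curvature. Aryan--Law \cite{AL} proved concavity principles on nonnegatively curved locally symmetric spaces, for a class of equations that excludes the eigenvalue problem. In $\CP^n$, the closest results are those of Xia \cite{Xia} and Cho \cite{Cho}. Cho obtains log-concavity and gap bounds in all dimensions when $\II_{\partial\Omega}\ge\sqrt{44/5}\,g$. Hsu \cite{HsuA} proves log-concavity under a symmetry assumption for $n=2,3,4$.

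\subsection{Strategy and organization of the proof}
We join a point of $A_-$ to a point of $A_+$ by a geodesic of length $r$. We then compare the ground states of $A_\pm$ at its endpoints with a positive supersolution at the endpoints of a concentric subsegment of length $|t|$. This is a multi-point maximum principle in the tradition of \cite{Kor,AC,SWW,AL}. Using two different domains is borrowed from proofs of the Brunn--Minkowski inequality for $\lambda_1$ \cite{BL,Col}.

In $\CP^2$ the comparison produces, in place of the Laplacian, an operator $b\Delta_L+a\Delta_{L^\perp}$. Here $L$ is the complex line tangent to the geodesic and $\Delta_L$ is the trace of the Hessian on $L$. Neither $L$ nor the coefficients are known in advance. Two observations deal with this.

First, in complex dimension two the determinant of the complex Hessian is a divergence. As a result, for fixed $b$, maximizing over all $L$ does not lower the principal eigenvalue. The argument is a complex version of the Cordes and Miranda--Talenti method \cite{Cor,Tal}, which was applied to Bellman equations in \cite{SS}.

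Second, $b$ can be made an independent variable. We write $\cos r=\cos t\cos\vartheta(y)$ with $y\in\Sp^2$, so that $b=\sec^2\vartheta$, and let the supersolution depend on $y$. The point $y$ is confined to a cap of radius $D$, and this confinement produces the gap. The substitution is suggested by the classical fact that Brownian motion conditioned to stay positive is the radial part of three-dimensional Brownian motion \cite{RY}.

Section~\ref{sec:prelim} contains the geometric preliminaries. Section~\ref{sec:bellman} constructs the supersolution, Section~\ref{sec:contact} carries out the contact calculation, and Section~\ref{sec:proof} proves the results stated above. Two explicit computations are placed in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Variations of a geodesic in $\CP^2$}
Let $e$ be a unit vector at $m\in\CP^2$, and let $\gamma(s)=\exp_m(se)$. Choose a parallel orthonormal frame along $\gamma$ with $e_1=\gamma'$ and $e_2=J\gamma'$. Set
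\[
L=\operatorname{span}\{e_1,e_2\},\qquad \kappa_2=2,\qquad\kappa_3=\kappa_4=1 .
\]
For $i\ge2$, the plane spanned by $e_1,e_i$ is tangent to a totally geodesic surface of constant curvature $\kappa_i^2$. We use three variations of $(m,e)$.
\begin{enumerate}
\item \emph{Sliding} along $\gamma$ moves every point $\gamma(s)$ with velocity $e_1$.
\item \emph{Rotating} $e$ toward $e_i$ moves $\gamma(s)$ with velocity $\kappa_i^{-1}\sin(\kappa_is)\,e_i$.
\item \emph{Translating} $m$ along the geodesic in direction $e_i$, with $e$ kept parallel, moves $\gamma(s)$ with velocity $\cos(\kappa_is)\,e_i$ and acceleration $\kappa_i\sin(\kappa_is)\cos(\kappa_is)\,e_1$.
\end{enumerate}
The last statement follows from the Fermi form $ds^2+\cos^2(\kappa_is)\,dv^2$ of the metric of the surface. Thus, if $\Phi=f_-(\gamma(-r/2))+f_+(\gamma(r/2))$ for two functions $f_\pm$, the second derivative of $\Phi$ under the $i$th translation is
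\begin{equation}\label{eq:translation}
\cos^2\Bigl(\frac{\kappa_ir}2\Bigr)\sum_\pm\nabla^2f_\pm(e_i,e_i)+\kappa_i\sin(\kappa_ir)\,\partial_r\Phi .
\end{equation}

\subsection{Convex domains}
We use the following theorem of Cheeger--Gromoll \cite[Theorem~1.10]{CG}. On a locally convex set with boundary in a manifold of nonnegative sectional curvature, the distance $\delta$ to the boundary is concave along geodesics. If the curvature is positive, $\delta$ is not constant on any interior geodesic segment.

\begin{lemma}[Smooth exhaustion]\label{lem:exhaust}
Let $K$ be a compact subset of a convex domain $\Omega\subset\CP^2$. There is a smooth connected domain $\Omega'$ with $K\subset\Omega'\Subset\Omega$ and $\II_{\partial\Omega'}\ge0$.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance to the complement of $\Omega$, and choose $\eta>0$ with $\delta\ge4\eta$ on $K$. Average $\delta$ against a smooth probability density on the isometry group, supported on isometries that move every point by less than $\eta$. The result $\tilde\delta$ is smooth, satisfies $|\tilde\delta-\delta|<\eta$, and is concave on the convex set $\{\delta>\eta\}$. Take $\Omega'=\{\tilde\delta>s\}$ for a regular value $s\in(2\eta,3\eta)$.
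\end{proof}

\begin{remark}\label{rem:smooth}
Suppose $\Omega$ is connected and smooth, with nonempty boundary and $\II_{\partial\Omega}\ge0$. Any two interior points are joined by a shortest path that is a geodesic in $\Omega$. Its length is at most the conjugate radius $\pi/2$. If equality held, we could rotate it in its projective line with the endpoints fixed, and concavity of $\delta$ would keep it in $\Omega$. Then $\Omega$ would contain a closed geodesic, on which $\delta$ would be constant. This is impossible. Hence the length is less than $\pi/2$, and $\Omega$ satisfies Definition~\ref{def:convex}.
\end{remark}

\section{The Bellman operator and its supersolution}\label{sec:bellman}

For a function $U$ on $\CP^2$, let $\mu_1\ge\mu_2$ be the two eigenvalues of the Hermitian form $\nabla^2U(X,Y)+\nabla^2U(JX,JY)$. They are the largest and smallest values of $\Delta_LU$ over complex lines $L$, and
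\[
\Delta U=\Delta_LU+\Delta_{L^\perp}U=\mu_1+\mu_2 .
\]
In this section $\Omega'\subset\CP^2$ is a smooth connected domain with nonempty boundary and $\II_{\partial\Omega'}\ge0$.

\begin{lemma}[The complex determinant]\label{lem:det}
If $U\in C^2(\overline{\Omega'})$ vanishes on $\partial\Omega'$, then $\int_{\Omega'}\mu_1\mu_2\ge0$.
\end{lemma}

\begin{proof}
Put $d^cU=-dU\circ J$. Since $J$ is parallel, $dd^cU$ is a $(1,1)$-form with
\[
dd^cU(X,JX)=\nabla^2U(X,X)+\nabla^2U(JX,JX).
\]
Hence $dd^cU\wedge dd^cU=2\mu_1\mu_2\,dV$. Stokes' formula, extended to $C^2$ functions by approximation, gives
\[
2\int_{\Omega'}\mu_1\mu_2=\int_{\partial\Omega'}d^cU\wedge dd^cU .
\]
Let $\nu$ be the outward unit normal and $X$ a unit vector orthogonal to $\nu$ and $J\nu$. Then $(J\nu,X,JX)$ is a positive basis of the boundary. Since $U=0$ there,
\[
d^cU(J\nu)=U_\nu,\qquad d^cU(X)=d^cU(JX)=0,\qquad \nabla^2U|_{T\partial\Omega'}=U_\nu\,\II .
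\]
The boundary integrand is therefore $U_\nu^2\bigl(\II(X,X)+\II(JX,JX)\bigr)\ge0$.
\end{proof}

Fix smooth functions $b\ge a_0\ge1$ and $P\ge0$ on $\Sp^2$. For functions $U(z,y)$ on $\overline{\Omega'}\times\Sp^2$, define
\[
\cM U=\max_{L,\ a_0(y)\le a\le b(y)}\bigl\{b(y)\Delta_LU+a\Delta_{L^\perp}U\bigr\}+4\Delta_yU-P(y)U .
\]
Here $\Delta_L$, $\Delta_{L^\perp}$ and $\mu_1,\mu_2$ refer to the variable $z$. Fix $0<\lambda\le\lambda_1(\Omega')$, and let $\Lambda_*>0$ be the lowest eigenvalue of
\begin{equation}\label{eq:outer}
-4\Delta_y+\lambda a_0+P\qquad\text{on }\Sp^2 .
\end{equation}

\begin{lemma}[Coercivity]\label{lem:coercive}
If $U\in C^2(\overline{\Omega'}\times\Sp^2)$ vanishes on $\partial\Omega'\times\Sp^2$, then
\[
\iint\Delta_zU\;\cM U\ \ge\ \Lambda_*\iint|\nabla_zU|^2 .
\]
\end{lemma}

\begin{proof}
We have $b\Delta_LU+a\Delta_{L^\perp}U=a\Delta_zU+(b-a)\Delta_LU$, and $b\ge a$. So the maximum over $L$ is $b\mu_1+a\mu_2$. Maximizing over $a$ then gives
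\[
\cM U=a_0\Delta_zU+(b-a_0)(\mu_1+\mu_2^+)+4\Delta_yU-PU,\qquad\mu_2^+=\max\{\mu_2,0\}.
\]
Pointwise,
\[
(\mu_1+\mu_2)(\mu_1+\mu_2^+)=\mu_1\mu_2+\mu_1^2+(\mu_1+\mu_2)\mu_2^+\ge\mu_1\mu_2 .
\]
The factor $b-a_0\ge0$ depends only on $y$. We may therefore apply Lemma~\ref{lem:det} for each $y$, and obtain
\[
\iint\Delta_zU\;\cM U\ge\iint\Delta_zU\,\bigl(a_0\Delta_zU+4\Delta_yU-PU\bigr).
\]
Expand $U=\sum_j\phi_j(z)v_j(y)$ in orthonormal Dirichlet eigenfunctions of $\Omega'$, with eigenvalues $\lambda_j'\ge\lambda$. By Parseval's identity, the right-hand side equals
\[
\sum_j\lambda_j'\int_{\Sp^2}\bigl(4|\nabla v_j|^2+(\lambda_j'a_0+P)v_j^2\bigr)\ \ge\ \Lambda_*\sum_j\lambda_j'\int_{\Sp^2}v_j^2=\Lambda_*\iint|\nabla_zU|^2 .\qedhere
\]
\end{proof}

In local unitary frames, $\cM$ is the maximum of a compact family of uniformly elliptic linear operators with smooth coefficients and nonpositive zeroth-order terms. It therefore satisfies the comparison principle on $\overline{\Omega'}\times\Sp^2$, a compact connected manifold with nonempty smooth boundary. We use the classical solvability theorem for such Bellman operators \cite{Ev,Kr,Sa}. It provides $\alpha\in(0,1)$ such that, for every $G\in C^\alpha$, the problem $\cM U=G$ with zero boundary values has a unique solution, and
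\begin{equation}\label{eq:schauder}
\|U\|_{C^{2,\alpha}(\overline{\Omega'}\times\Sp^2)}\le C\|G\|_{C^\alpha(\overline{\Omega'}\times\Sp^2)} .
\end{equation}
The interior and boundary estimates behind this theorem are local, so they apply in coordinate charts.

\begin{proposition}[A positive supersolution]\label{prop:super}
For every $\Lambda\in(0,\Lambda_*)$ there is $U\in C^2(\overline{\Omega'}\times\Sp^2)$, positive on $\Omega'\times\Sp^2$, with $\cM U\le-\Lambda U$.
\end{proposition}

\begin{proof}
Let $\phi_1>0$ be the first eigenfunction of $\Omega'$. Starting from $U_0=0$, solve
\[
\cM U_{k+1}=-\Lambda U_k-\phi_1
\]
with zero boundary values. By comparison, $0<U_1\le U_2\le\cdots$ in the interior. Multiply the equation by $\Delta_zU_{k+1}$ and integrate by parts on the right. Lemma~\ref{lem:coercive} gives
\[
\Lambda_*\|\nabla_zU_{k+1}\|_{L^2}\le\Lambda\|\nabla_zU_k\|_{L^2}+\|\nabla_z\phi_1\|_{L^2}.
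\]
Since $\Lambda<\Lambda_*$, the gradients $\nabla_zU_k$ are bounded in $L^2$. By the Poincar\'e inequality, so are the $U_k$. Now \eqref{eq:schauder}, with interpolation of $C^\alpha$ between $C^{2,\alpha}$ and $L^2$, yields
\[
\|U_{k+1}\|_{C^{2,\alpha}}\le\tfrac12\|U_k\|_{C^{2,\alpha}}+C' .
\]
The increasing sequence is thus bounded in $C^{2,\alpha}$ and converges in $C^2$. Its limit satisfies $U\ge U_1$ and $\cM U=-\Lambda U-\phi_1$.
\end{proof}

\section{The contact calculation in $\CP^2$}\label{sec:contact}

\subsection{A hemisphere of parameters}
Write $y=(x,y')\in\Sp^2\subset\R\times\R^2$, so that $x=\cos\vartheta$. The map
\[
(t,y)\longmapsto(x\cos t,\ x\sin t,\ y')
\]
identifies $\cH=\{|t|<\pi/2,\ x>0\}$ with an open hemisphere of $\Sp^3$. The round metric becomes $x^2dt^2+g_{\Sp^2}$, and gradients of functions on $\cH$ are taken in this metric. Let $r$ be the distance from the center of $\cH$, and set
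\begin{equation}\label{eq:coords}
c=\cos r=x\cos t,\qquad\zeta=\frac{x\sin t}{\sin r}.
\end{equation}
Then $|t|\le r$, $\vartheta\le r$ and $|\nabla r|=1$. Define
\[
N=\tan r+\frac{\sin r}{1+c},\qquad \tilde N=\frac{\tan t}{x^2}+\frac{\sin t}{1+c},\qquad
\cD=\frac1{x^2}\partial_t^2+\Delta_y,\qquad\cK=\cD-\tilde N\partial_t .
\]
Our barrier is the following smooth function on $\cH\setminus\{r=0\}$:
\begin{equation}\label{eq:theta}
\theta=\frac12\log(1-c)-\log x-\frac{\zeta^2}2\log\frac{1+x}{x+c}.
\end{equation}

\begin{lemma}[Properties of the barrier]\label{lem:barrier}
On $\cH\setminus\{r=0\}$,
\begin{align}
2\langle\nabla\theta,\nabla r\rangle&=N+\cK r,\label{eq:transport}\\
|\nabla\theta|^2-\cK\theta&\ge-(1-c).\label{eq:potential}
\end{align}
\end{lemma}

The barrier is found by integrating \eqref{eq:transport} along rays; its Euclidean analogue is $\log r$ on $\R^3$. The lemma is proved in Appendix~\ref{sec:app}.

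\subsection{The four-point maximum principle}
Let $\Omega$ be convex with diameter $D$, and let $A_\pm\Subset\Omega$ be smooth connected domains with disjoint closures. Let $K$ be the union of the minimizing segments from $\overline{A_-}$ to $\overline{A_+}$, and let $d$ be their greatest length. By convexity, $K$ is a compact subset of $\Omega$. Moreover $d<D$, because $\Omega$ is open and contains no two points at distance $\pi/2$.

\begin{proposition}[Contact inequality]\label{prop:contact}
Let $U$ be positive and $C^2$ near $K\times\{\vartheta\le d\}$. Suppose that on this set
\begin{equation}\label{eq:super}
x^{-2}\Delta_LU+a\Delta_{L^\perp}U+4\Delta_yU\le-\Lambda U
\end{equation}
for all complex lines $L$ and all $a$ with $1+k_D(x^{-1}-1)\le a\le x^{-2}$. Then
\[
\frac{\lambda_1(A_-)+\lambda_1(A_+)}2\ge\Lambda-4(1-\cos D).
\]
\end{proposition}

\begin{proof}
Let $u_\pm>0$ be the first eigenfunctions of $A_\pm$, with eigenvalues $\lambda_\pm$. Put $f_\pm=-\log u_\pm$ and $F=-\log U$. For a unit tangent vector $(m,e)$ with geodesic $\gamma$, and for $(t,y)\in\cH$, set
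\[
p_\pm=\gamma(\pm r/2),\qquad z_\pm=\gamma(\pm t/2),
\]
\[
\Phi=f_-(p_-)+f_+(p_+),\qquad\Psi=F(z_-,y)+F(z_+,y).
\]
Consider
\[
\Xi=\Phi-\Psi+2\theta
\]
on the nonempty open set of parameters for which $p_\pm\in A_\pm$. On this set $r$ is the distance from $p_-$ to $p_+$, so it lies in a compact subinterval of $(0,d]$. Also $z_\pm\in K$ and $\vartheta\le d$. Hence the set is relatively compact, $\Psi$ and $\theta$ are bounded on it, and $\Phi\to+\infty$ at its boundary. Therefore $\Xi$ has an interior minimum. All computations below take place there.

Subscripts $i$ denote derivatives in the frame $e_i$, and $F_\pm$ means $F$ evaluated at $(z_\pm,y)$. Put
\[
w=\tfrac12(f_{+,1}-f_{-,1}),\qquad b=\frac{\cos^2t}{\cos^2r}=\frac1{x^2},\qquad a=\frac{\cos^2(t/2)}{\cos^2(r/2)}=1+\frac c{1+c}\Bigl(\frac1x-1\Bigr).
\]
Thus $w$ is the derivative of $\Phi$ in $r$. Since $c\ge\cos D$, this value of $a$ is admissible in \eqref{eq:super}.

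\smallskip
\emph{First-order conditions.} For $i=2,3,4$, translation and rotation give
\begin{align*}
\cos(\kappa_ir/2)\,(f_{+,i}+f_{-,i})&=\cos(\kappa_it/2)\,(F_{+,i}+F_{-,i}),\\
\sin(\kappa_ir/2)\,(f_{+,i}-f_{-,i})&=\sin(\kappa_it/2)\,(F_{+,i}-F_{-,i}).
\end{align*}
Because $|t|\le r<\pi/2$,
\[
\frac{|\sin(\kappa_it/2)|}{\sin(\kappa_ir/2)}\le1\le\frac{\cos(\kappa_it/2)}{\cos(\kappa_ir/2)}.
\]
It follows that
\begin{equation}\label{eq:transverse}
\sum_\pm f_{\pm,2}^2\le b\sum_\pm F_{\pm,2}^2,\qquad\sum_\pm f_{\pm,i}^2\le a\sum_\pm F_{\pm,i}^2\quad(i=3,4).
\end{equation}
Sliding gives $f_{+,1}+f_{-,1}=F_{+,1}+F_{-,1}$. Call this number $S$. Then
\begin{equation}\label{eq:long}
\sum_\pm f_{\pm,1}^2=\tfrac12S^2+2w^2,\qquad\sum_\pm F_{\pm,1}^2=\tfrac12S^2+2(\partial_t\Psi)^2 .
\end{equation}
Finally, varying the point of $\cH$ gives
\begin{equation}\label{eq:first}
\nabla\Psi=w\nabla r+2\nabla\theta .
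\end{equation}
Define
\[
Q=\sum_\pm\Bigl[b(F_{\pm,1}^2+F_{\pm,2}^2)+a(F_{\pm,3}^2+F_{\pm,4}^2)+4|\nabla_yF_\pm|^2-|\nabla f_\pm|^2\Bigr].
\]
We use \eqref{eq:transverse}--\eqref{eq:first}, together with $b\ge1$ and $2\sum_\pm|\nabla_yF_\pm|^2\ge|\nabla_y\Psi|^2$. This gives
\begin{equation}\label{eq:Q}
\begin{aligned}
Q&\ge2b(\partial_t\Psi)^2+2|\nabla_y\Psi|^2-2w^2\\
&=2|\nabla\Psi|^2-2w^2
=8w\langle\nabla\theta,\nabla r\rangle+8|\nabla\theta|^2 .
\end{aligned}
\end{equation}

\smallskip
\emph{Second-order conditions.} The second derivative of $\Xi$ under the $i$th translation is nonnegative. Divide it by $4\cos^2(\kappa_ir/2)$ and sum over $i=2,3,4$. By \eqref{eq:translation}, applied to $\Phi$ and to $\Psi$,
\[
0\le\frac14\sum_\pm\Bigl[f_{\pm,22}+f_{\pm,33}+f_{\pm,44}-bF_{\pm,22}-a(F_{\pm,33}+F_{\pm,44})\Bigr]+Nw-\tilde N\partial_t\Psi .
\]
We also have $\cD\Xi\ge0$. The operator $\cD$ has the same principal symbol as the Laplacian of $\cH$, and it has no mixed derivatives in $t$ and $y$. Since $|\nabla r|=1$,
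\[
0\le\frac14\sum_\pm\Bigl[f_{\pm,11}-bF_{\pm,11}-4\Delta_yF_\pm\Bigr]+w\,\cD r+2\cD\theta .
\]
Add these two inequalities and eliminate $\partial_t\Psi$ using \eqref{eq:first}:
\begin{equation}\label{eq:second}
0\le\frac14\sum_\pm\Bigl[\Delta f_\pm-b\Delta_LF_\pm-a\Delta_{L^\perp}F_\pm-4\Delta_yF_\pm\Bigr]+(N+\cK r)w+2\cK\theta .
\end{equation}

\smallskip
\emph{Conclusion.} We have $\Delta f_\pm=\lambda_\pm+|\nabla f_\pm|^2$. In terms of $F$, inequality \eqref{eq:super} reads
\[
b\Delta_LF+a\Delta_{L^\perp}F+4\Delta_yF\ge\Lambda+b(F_1^2+F_2^2)+a(F_3^2+F_4^2)+4|\nabla_yF|^2 .
\]
So the sum in \eqref{eq:second} is at most $\lambda_-+\lambda_+-2\Lambda-Q$. With \eqref{eq:Q} we obtain
\[
\frac{\lambda_-+\lambda_+}2\ge\Lambda+2w\bigl(2\langle\nabla\theta,\nabla r\rangle-N-\cK r\bigr)+4\bigl(|\nabla\theta|^2-\cK\theta\bigr).
\]
By Lemma~\ref{lem:barrier}, the coefficient of $w$ vanishes and the last term is at least $-4(1-c)\ge-4(1-\cos D)$.
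\end{proof}

\section{Proof of the gap estimate and applications}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The first eigenvalue of an open set is the infimum of those of its smooth, connected, relatively compact subdomains. We may therefore assume that $A_\pm$, $K$ and $d<D$ are as in Proposition~\ref{prop:contact}. Choose $\Omega'\supset K$ by Lemma~\ref{lem:exhaust}, and put $\lambda=\lambda_1(\Omega)\le\lambda_1(\Omega')$.

Since $d<\pi/2$, there is a smooth function $\beta\ge1$ on $\Sp^2$ that equals $\sec\vartheta$ on $\{\vartheta\le d\}$. Let $P_0\ge0$ be a smooth function that vanishes exactly on this closed cap. In Section~\ref{sec:bellman}, take
\[
b=\beta^2,\qquad a_0=1+k_D(\beta-1),\qquad P=jP_0\quad(j>0).
\]
As $j\to\infty$, the lowest eigenvalue $\Lambda_*$ of \eqref{eq:outer} increases to the first Dirichlet eigenvalue of $-4\Delta_y+\lambda a_0$ on $\{\vartheta<d\}$. Indeed, the normalized eigenfunctions are bounded in $H^1$, and any limit of them vanishes outside the cap. By domain monotonicity, this Dirichlet eigenvalue is at least $\lambda+\sigma(D,\lambda)$.

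Given $0<\Lambda<\lambda+\sigma(D,\lambda)$, choose $j$ with $\Lambda<\Lambda_*$. The function $U$ of Proposition~\ref{prop:super} satisfies \eqref{eq:super}, because $P=0$ on the cap. Apply Proposition~\ref{prop:contact} and let $\Lambda$ increase to $\lambda+\sigma(D,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_2$ be a second eigenfunction, and put $A_\pm=\{\pm u_2>0\}$. These open sets are disjoint and nonempty, and $\lambda_1(A_\pm)\le\lambda_2$. Theorem~\ref{thm:two} gives
\[
\lambda_2-\lambda_1\ge\sigma(D,\lambda_1)-4 .
\]
Now \eqref{eq:main} follows from Lemma~\ref{lem:model}. Since $D\le\pi/2$, we have $4\le\pi^2/D^2$, and so $2\pi^2/D^2-4\ge\pi^2/D^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
By the third bound in \eqref{eq:main} and $D\le\pi/2$,
\[
D^2(\lambda_2-\lambda_1)\ge2\sqrt{500}-\tfrac32\pi^2>3\pi^2 .\qedhere
\]
\end{proof}

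\begin{proof}[Proof of Corollary~\ref{cor:one}]
The domain is convex by Remark~\ref{rem:smooth}. Cho \cite[Proposition~2.2]{Cho} shows that a smooth convex domain with $\II\ge\kappa g$, $\kappa>1$, has diameter at most $\arctan(2/\kappa)$. By the Riccati equation, this applies to the inner parallel domains $\{\delta>\varepsilon\}$ of $\Omega$ for small $\varepsilon>0$. Hence $D\le\arctan2$, and $23/D^2-6>12.7$.
\end{proof}

\begin{remark}\label{rem:limits}
As $D\to0$, the model gives $D^2\sigma(D,0)\to4j_0^2\approx23.13$, where $j_0$ is the first positive zero of the Bessel function $J_0$. This is about $78\%$ of $3\pi^2$. The supersolution is defined on a product, so it uses the constraint $\vartheta<D$ but not the stronger constraint $r<D$.

The restriction to $\CP^2$ enters in Lemma~\ref{lem:coercive}. In $\CP^n$ the argument of Lemma~\ref{lem:det} controls $\sum_{i<j}\mu_i\mu_j$. For $n\ge3$ this quantity is not a lower bound for $\mu_1\Delta U$, as the eigenvalues $(1,-2,-2)$ show.
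\end{remark}

\appendix
\section{Technical lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
We use geodesic polar coordinates on $\cH$, and write $\partial_r=\langle\nabla r,\nabla\,\cdot\,\rangle$. The function $\zeta$ is a linear coordinate on the sphere of directions, so $\partial_r\zeta=0$. Put
\[
\tau=\tan\frac r2,\qquad\ell=\log\frac{1+x}{x+c},\qquad Y=\frac{\sin t}{1+c}\,\partial_t,\qquad\cG=\Delta_{\Sp^3}+\langle\nabla\log c,\nabla\,\cdot\,\rangle .
\]
We have $\Delta_{\Sp^3}=\cD+\langle\nabla\log x,\nabla\,\cdot\,\rangle$ and $x^{-2}\tan t\,\partial_t=\nabla\log x-\nabla\log c$. Therefore
\begin{equation}\label{eq:K}
\cK=\cG-2\langle\nabla\log x,\nabla\,\cdot\,\rangle-Y .
\end{equation}
From \eqref{eq:coords} we get $x^2=c^2+\zeta^2(1-c^2)$, and
\begin{gather*}
|\nabla c|^2=1-c^2,\qquad|\nabla x|^2=1-x^2,\qquad\langle\nabla x,\nabla c\rangle=\frac{c(1-x^2)}x,\qquad|\nabla\zeta|^2=\frac{1-\zeta^2}{1-c^2},\\
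\cG c=\frac1c-4c,\qquad\cG x=\frac2x-4x,\qquad\cG\zeta^2=\frac{2-6\zeta^2}{1-c^2},\qquad\cG r=2\cot r-\tan r,\\
Yx=0,\qquad Yr=\frac{\zeta^2\tau}x,\qquad|Y|^2=\zeta^2\tau^2 .
\end{gather*}

\smallskip
\emph{Step 1: the identity \eqref{eq:transport}.} As a function of $x$ and $c$, $\ell$ has partial derivatives
\[
\ell_x=-\frac{1-c}{(1+x)(x+c)},\qquad\ell_c=-\frac1{x+c}.
\]
Since $\partial_rx=-c(1-x^2)/(x\sin r)$,
\[
\partial_r\ell=\frac\tau{x+c}\Bigl(1+c+\frac{c(1-x)}x\Bigr)=\frac\tau x .
\]
Hence
\[
2\partial_r\theta=\frac1\tau-2\partial_r\log x-\frac{\zeta^2\tau}x .
\]
By \eqref{eq:K} this equals $N+\cK r$, because $N=\tan r+\tau$ and $\tau+2\cot r=1/\tau$.

\smallskip
\emph{Step 2: reduction of \eqref{eq:potential}.} Let $W=|\nabla\theta|^2-\cK\theta$, and put
\[
\psi=\theta+\log x=\tfrac12\log(1-c)-\tfrac12\zeta^2\ell .
\]
Using \eqref{eq:K} and $\cG\log x-|\nabla\log x|^2=-2$, we find
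\[
W=-2+\bigl|\nabla\psi+\tfrac12Y\bigr|^2-\tfrac14|Y|^2-\cG\psi .
\]
By Step 1, the radial component of $\nabla\psi+\frac12Y$ is $1/(2\tau)$. Moreover $\tau^2=(1-c)/(1+c)$, and
\[
-2+\frac1{4\tau^2}-\frac12\cG\log(1-c)=\frac1{2c}-\frac34 .
\]
With $h=1/(1+c)$, it follows that
\begin{equation}\label{eq:W}
W\ge\frac1{2c}-\frac34-\frac{h(1-c)}4\zeta^2+\frac12\cG(\zeta^2\ell).
\end{equation}
The formulas listed above also give
\[
\cG\log(1+x)=\frac2x-3,\qquad\cG\log(x+c)=\frac1{c(x+c)}-3,\qquad\langle\nabla x,\nabla\zeta^2\rangle=\frac{2\zeta^2(1-\zeta^2)}x .
\]
Set
\[
p=\frac{\zeta^2}{x+c}=\frac{x-c}{1-c^2},\qquad q=\frac{1-\zeta^2}{1+x}=\frac{1-x}{1-c^2}.
\]
Then $p,q\ge0$ and $p+q=h$. The product rule gives
\begin{equation}\label{eq:product}
\frac12\cG(\zeta^2\ell)=\frac{(1-3\zeta^2)\,\ell}{1-c^2}+\frac{\zeta^2}x-\frac p{2c}-2hq\Bigl(1-\frac cx\Bigr).
\end{equation}

\smallskip
\emph{Step 3: the estimate.} We have $\ell=\int_{x+c}^{x+1}ds/s$, and $1/s$ is decreasing and convex. Therefore
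\[
\frac1{1+x}\le\frac\ell{1-c}\le\frac12\Bigl(\frac1{1+x}+\frac1{x+c}\Bigr).
\]
Write $1-3\zeta^2=(1-\zeta^2)-2\zeta^2$. The first term in \eqref{eq:product} is then at least
\[
h\Bigl(q-p-\frac{\zeta^2}{1+x}\Bigr).
\]
Since $x\le1$, the last term is at least $-2hq(1-c)$. Substitute these bounds in \eqref{eq:W}, using $p+q=h$ and $1-h=hc$:
\[
W\ge\frac h2-\frac34-h^2+q\Bigl(\frac1{2c}+2hc\Bigr)+\zeta^2\Bigl[\frac1x-\frac h{1+x}-\frac{h(1-c)}4\Bigr].
\]
The square bracket decreases in $x$, and at $x=1$ it equals $\frac54-h$. Also $q\ge(1-\zeta^2)/2$ and $c\le1$, so
\[
q\Bigl(\frac1{2c}+2hc\Bigr)\ge(1-\zeta^2)\Bigl(\frac14+hc\Bigr)=(1-\zeta^2)\Bigl(\frac54-h\Bigr).
\]
Consequently
\[
W\ge\frac12-\frac h2-h^2=-(1-c)\,\frac{h(1+h)}2\ge-(1-c).\qedhere
\]
\end{proof}

\begin{lemma}[The model eigenvalue]\label{lem:model}
For $0<D\le\pi/2$ and $\lambda\ge0$,
\[
\sigma(D,\lambda)\ge\max\left\{\frac{2\pi^2}{D^2},\quad\frac{4j_0^2}{D^2}-2,\quad2\sqrt{\lambda\cos D}-2\right\},
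\]
where $4j_0^2>23$.
\end{lemma}

\begin{proof}
Let $k=\pi/(2D)\ge1$. The function $\phi=\cos(k\vartheta)$ is positive on the cap. Since $\tan(k\vartheta)\ge k\tan\vartheta$ there,
\[
-\frac{\Delta\phi}\phi=k^2+k\tan(k\vartheta)\cot\vartheta\ge2k^2 .
\]
The potential is nonnegative, so Barta's inequality \cite{Ba} gives $\sigma\ge8k^2=2\pi^2/D^2$.

For the other two bounds, it suffices by symmetry to consider radial test functions $\phi$. Put $v=\phi\sqrt{\sin\vartheta/\vartheta}$. Then $\phi^2\sin\vartheta=v^2\vartheta$, and integration by parts gives
\[
4\int_0^D(\phi')^2\sin\vartheta\,d\vartheta=\int_0^D\Bigl[4(v')^2-\Bigl(2+\cot^2\vartheta-\frac1{\vartheta^2}\Bigr)v^2\Bigr]\vartheta\,d\vartheta .
\]
We have $\cot\vartheta\le1/\vartheta$ and $k_D(\sec\vartheta-1)\ge\frac14\vartheta^2\cos D$. Thus $\sigma+2$ is at least the first Dirichlet eigenvalue of
\[
-4\Delta_{\R^2}+\tfrac14\lambda\cos D\,|\xi|^2\qquad\text{on the disc }\{|\xi|<D\}.
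\]
Dropping the potential gives $4j_0^2/D^2$. Replacing the disc by $\R^2$ gives the ground energy $2\sqrt{\lambda\cos D}$ of the harmonic oscillator.
\end{proof}

\end{document}
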